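\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\kk{{\Bbbk}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cV{\mathcal{V}}
\newcommand\hG{\widehat{G}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Ideals for finitary classical groups]{Weil modules, finitary classical groups, and ideals of group algebras}
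\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the prime ideals in the group algebras of the simple finitary classical groups over a finite field, in every non-defining characteristic. The nonzero primes are the annihilators of Weil modules, and we determine all inclusions among them. In characteristic zero this gives the whole lattice of two-sided ideals, which solves Zalesskii's problem for these groups. In positive characteristic it gives all inductive systems of simple modules. We also prove that every proper quotient of the group algebra has finite length as a bimodule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1976, Formanek and Lawrence described the two-sided ideals of the group algebra of $S_\infty=\bigcup_n S_n$ over a field of characteristic zero \cite{FL76}. Their description is in terms of Young diagrams, and it implies that the ideals satisfy the ascending chain condition. Zalesskii later posed the problem of finding the lattice of ideals of $\C G$ for every infinite simple locally finite group $G$ (see \cite{Zal95} and the introduction to \cite{LP02a}). He showed that, over any field, the semiprimitive ideals for a union $G=\bigcup_n G_n$ of finite groups correspond to \emph{inductive systems}. These are families of sets of simple $G_n$-modules that are compatible with restriction. Thus the problem is one of asymptotic branching rules.

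Most of what is known concerns alternating groups. In characteristic zero, Leinen and Puglisi found the lattice for the groups of $1$-type that are direct limits of products of alternating groups \cite{LP02a}. In positive characteristic, the maximal ideals for $S_\infty$ were classified by Baranov and Kleshchev \cite{BK99} and, in characteristic two, by Coulembier \cite{Cou26}. A family of prime ideals for $S_\infty$ is studied in \cite{Cou25}.

By a theorem of Hall \cite{Hal06}, a simple locally finite group that is finitary but not linear is either alternating or classical. Over a finite field $\F_q$, the basic classical examples are
\[
  SL_\infty(q),\qquad SU_\infty(q),\qquad Sp_\infty(q),\qquad \Omega_\infty(q).
\]
These groups have confined subgroups, which produce nontrivial ideals \cite{HZ97,LP02b}. Their indecomposable characters were studied by Skudlarek \cite{Sku76} in the linear case and, as a step towards the lattice of ideals, by Leinen and Puglisi \cite{LP07} for isometry groups with $q$ odd. A list of characters does not show that every prime ideal is the kernel of a character, and it does not address modular coefficients. As far as we know, the prime ideals for these four families have not been classified.

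The purpose of this paper is to classify them. Let $G$ be one of the four groups, with $q$ arbitrary, and let $\kk$ be an algebraically closed field whose characteristic $\ell\ge 0$ does not divide $q$. To each finite-dimensional nondegenerate space $Q$ of the kind that pairs with $G$ in Howe duality (Hermitian, quadratic or symplectic) we attach an ideal $P_Q\subseteq \kk G$, the annihilator of a Weil module. We prove that $Q\mapsto P_Q$ is a bijection from isometry classes onto the nonzero prime ideals (Theorem~\ref{thm:primes}), and that
\[
  P_Q\subseteq P_{Q'} \iff Q\cong Q'\perp R \text{ with $R$ $\ell$-split}
\]
(Theorem~\ref{thm:order}). Here $R$ is $\ell$-split if it is an orthogonal sum of hyperbolic spaces and of spaces with a fixed-point-free isometry of order $\ell$.

When $\ell=0$, it follows that the lattice of all nonzero ideals of $\kk G$ is anti-isomorphic to $\N^w$, where $w\in\{1,2,4\}$ is the number of Witt towers (Theorem~\ref{thm:lattice}). The answer is the same for all the classical groups over $\F_q$ in Hall's list. When $\ell>0$, we obtain all semiprime ideals and all inductive systems, although the decomposition numbers of the finite classical groups are not known. We do not list the ideals that fail to be semiprime. We do prove that $\kk G/I$ has finite length as a bimodule for every $I\ne0$, so that the chain condition of Formanek and Lawrence holds here in every non-defining characteristic (Theorem~\ref{thm:length}). Our methods do not apply in the defining characteristic.

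Our main tool is restriction to unipotent radicals with respect to a character, together with the resulting notion of \emph{rank}. This notion, and the principle that a component of maximal rank is governed by a Weil representation, are due to Howe \cite{How82}. They were brought to finite groups by Gurevich and Howe \cite{GH17}; see also \cite{GLT20} for the related notion of level. In infinite dimension there is always room to move a component of maximal rank away from a given element of the group algebra (Proposition~\ref{prop:sandwich}). This takes the place of character theory, and it is the reason that our arguments work for $\ell>0$ and for even $q$.

We fix notation and recall facts about Heisenberg groups in Section~\ref{sec:groups}. Section~\ref{sec:rank} treats modules of finite rank and introduces the ideals $P_Q$. The main results are stated in Section~\ref{sec:main}, where we also classify the primes. We determine the inclusions among primes in Section~\ref{sec:order} and prove the finite length theorem in Section~\ref{sec:length}.

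\section{Stable classical groups and their Heisenberg subgroups}\label{sec:groups}

Let $\F=\F_q$ have characteristic $p$, let $\kk$ be an algebraically closed field of characteristic $\ell\ne p$, and fix a nontrivial character $\psi:\F\to\kk^\times$. Ideals are two-sided, $\varepsilon$ denotes the augmentation of a group algebra, and $\N=\{0,1,2,\dots\}$. The \emph{idempotent of} a linear character $\chi$ of a finite $p$-group $A$ is $|A|^{-1}\sum_{a\in A}\chi(a)^{-1}a$.

\subsection{The groups}

We treat four types at once. In each type, $V_n$ is the hyperbolic space of dimension $2n$ over a ring with involution $E$, as in the following table. The last column is explained in Section~\ref{sec:forms}.
\[
\begin{array}{c|c|c|c|c}
\text{type} & E & \text{form on } V_n & G_n & \text{companion forms}\\ \hline
\mathrm{L} & \F\times\F & \text{skew-Hermitian} & SL_{2n}(q) & \text{Hermitian}\\
\mathrm{U} & \F_{q^2} & \text{skew-Hermitian} & SU_{2n}(q) & \text{Hermitian}\\
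\mathrm{S} & \F & \text{alternating} & Sp_{2n}(q) & \text{quadratic}\\
\mathrm{O} & \F & \text{quadratic} & \Omega^+_{2n}(q) & \text{alternating}
\end{array}
\]
In type L the involution exchanges the factors of $E$. An $E$-module is then a pair $X=(X^+,X^-)$ of vector spaces, and a Hermitian or skew-Hermitian form amounts to a pairing $X^+\times X^-\to\F$. By a \emph{subspace} we mean a free $E$-submodule, and its \emph{dimension} is its rank over $E$. Linear maps are $E$-linear.

We take $n\ge3$, so that $G_n$ is quasisimple. Put $V=\bigcup_nV_n$, with sesquilinear (or polar) form $\langle\ ,\ \rangle$, and put $G=\bigcup_n G_n$. This is a simple group. If $\hG$ is the union of the full isometry groups of the $V_n$, then $\hG/G$ is finite and abelian. For a nondegenerate subspace $U$, let $G(U)$ be the subgroup of $G$ acting trivially on $U^\perp$. We call $U$ \emph{standard} if it is isometric to some $V_n$, in which case $G(U)\cong G_n$.

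\begin{lemma}\label{lem:witt}
Every isometry between finite submodules of $V$ extends to an element of $G$.
\end{lemma}

\begin{proof}
It extends to an element of $\hG$ by Witt's theorem. We may correct the class of this element in $\hG/G$ by an isometry of a standard subspace orthogonal to both submodules.
\end{proof}

Let $X\subseteq V$ be a totally singular subspace. Such subspaces are always taken to be finite-dimensional. A \emph{partner} of $X$ is a totally singular subspace $X^*$ in duality with $X$. Let $N_X$ be the group of elements of $G$ that act trivially on $X$ and on $X^\perp/X$. For a nondegenerate subspace $U\subseteq X^\perp$, set
\[
  N_X(U)=\{g\in N_X \mid (g-1)V\subseteq X\oplus U\},\qquad Z_X=N_X(0).
\]
When $U$ is finite-dimensional, the map $g\mapsto(g-1)|_U$ gives a central extension of $p$-groups
\begin{equation}\label{eq:extension}
  1\to Z_X\to N_X(U)\to\Hom(U,X)\to1 .
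\end{equation}
The group $G(U)$ normalizes $N_X(U)$ and centralizes $Z_X$. If $U\perp U'$, then $N_X(U)$ and $N_X(U')$ commute.

A choice of partner embeds $SL(X)$ in $G(X\oplus X^*)$. If $\dim X\ge3$, then $SL(X)$ is perfect and has no trivial composition factor on $Z_X$ or on $\Hom(U,X)$. Therefore
\begin{equation}\label{eq:closure}
  Z_X\rtimes SL(X)\ \text{ and }\ N_X\rtimes SL(X)\ \text{ are normally generated by } SL(X).
\end{equation}

\subsection{Companion forms}\label{sec:forms}

A \emph{companion form} on a free $E$-module of finite rank is a possibly degenerate form of the kind shown in the last column of the table. If $\beta$ is Hermitian, we write $\beta(x)$ for $\beta(x,x)$. The \emph{rank} of a companion form is that of its sesquilinear (or polar) form, and the form is \emph{nondegenerate} if its rank equals the dimension. In particular, ranks are even in type S when $q$ is even.

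In types L, U and S, the abelian group $Z_X$ is generated by the transvections
\[
  t_{x,a}:v\mapsto v+a\langle v,x\rangle x,\qquad x\in X,\ a\in\F.
\]
In type O it is generated by the maps $t_{x,y}:v\mapsto v+\langle v,y\rangle x-\langle v,x\rangle y$ with $x,y\in X$. The formulas
\[
  \chi_\beta(t_{x,a})=\psi(a\beta(x)),\qquad \chi_\beta(t_{x,y})=\psi(\beta(x,y))
\]
identify the companion forms $\beta$ on $X$ with the characters $\chi_\beta$ of $Z_X$. This identification respects restriction to subspaces. We write $e_\beta\in\kk G$ for the idempotent of $\chi_\beta$. By Lemma~\ref{lem:witt}, isometric companion forms have conjugate idempotents.

\begin{definition}[Companion spaces]
Let $\cQ$ be the set of isometry classes of finite-dimensional spaces with a nondegenerate companion form, including the zero space. Let $H\in\cQ$ be the one-dimensional space in type L, and the hyperbolic plane in the other types. We call orthogonal sums of copies of $H$ \emph{hyperbolic}.
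\end{definition}

Every $Q\in\cQ$ is uniquely the sum of a hyperbolic space and a space with no summand $H$. Let $w$ be the number of spaces of the latter kind, that is, the number of Witt towers. Then
\begin{equation}\label{eq:w}
  w=\begin{cases}
  1 & \text{in types L and O},\\
  2 & \text{in type U, and in type S with $q$ even},\\
  4 & \text{in type S with $q$ odd}.
  \end{cases}
\end{equation}

\subsection{Heisenberg groups}\label{sec:heis}

Let $\zeta$ be a nondegenerate companion form on a totally singular subspace $X$. Choose a partner $X^*$ and set
\[
  e=e_\zeta,\qquad V'=(X\oplus X^*)^\perp,\qquad W_\zeta(U)=\kk N_X(U)\,e,\qquad W=W_\zeta(V').
\]
The space $V'$ is isometric to $V$, and $W_\zeta(U)$ is an algebra with identity $e$.

Let $Y\subseteq V'$ be totally singular, with partner $Y^*\subseteq V'$. Then $Z_{X\oplus Y}=Z_X\times B\times Z_Y$, where
\[
  B=\{z\in Z_{X\oplus Y}\mid (z-1)X^*\subseteq Y,\ (z-1)Y^*\subseteq X\}\subseteq N_X(Y\oplus Y^*)\cap N_Y.
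\]
For a companion form $\beta$ on $X\oplus Y$, the restriction of $\chi_\beta$ to $B$ records the pairing that $\beta$ induces between $X$ and $Y$. For $b\in\Hom(Y,X)$, let $\zeta_b$ be the pullback of $\zeta$ along the map $X\oplus Y\to X$, $x+y\mapsto x+b(y)$. The kernel of this map is
\[
  Y_b=\{y-b(y)\mid y\in Y\}.
\]
Let $p_b$ be the idempotent of the restriction of $\chi_{\zeta_b}$ to $Z_X\times B$. Exchanging $Y$ and $Y^*$ gives a group $B^*$ and idempotents $p^*_c$ for $c\in\Hom(Y^*,X)$.

\begin{lemma}\label{lem:heis}
\begin{enumerate}
\item If $U$ is finite-dimensional, then $W_\zeta(U)$ is a matrix algebra. We have
\[
  W_\zeta(U\perp U')\cong W_\zeta(U)\otimes W_\zeta(U'),\qquad W_{\zeta_1\perp\zeta_2}(U)\cong W_{\zeta_1}(U)\otimes W_{\zeta_2}(U).
\]
In particular, $W$ is simple with center $\kk$.
\item The $p_b$ are orthogonal idempotents of rank one in $W_\zeta(Y\oplus Y^*)$ with sum $e$, and
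\begin{equation}\label{eq:unbiased}
  p_0\,p^*_c\,p_0=|B|^{-1}p_0\qquad\text{for all } c.
\end{equation}
\item If a perfect group acts on an algebra with center $\kk$, then at most one homomorphism to the group of units implements the action by conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator of \eqref{eq:extension}, followed by $\chi_\zeta$, is the pairing on $\Hom(U,X)$ obtained from the tensor product of the sesquilinear forms on $U$ and $X$. It is nondegenerate, so (1) is the Stone--von Neumann theorem.

The groups $B$ and $B^*$ map isomorphically onto complementary maximal isotropic subgroups of $\Hom(Y\oplus Y^*,X)$. Since $\zeta$ is nondegenerate, each character of $B$ arises from exactly one $b$. This gives the first claim of (2). We have $p_0gp_0=0$ for $1\ne g\in B^*$, and expanding $p_c^*$ gives \eqref{eq:unbiased}.

Two homomorphisms as in (3) differ by a linear character of the group.
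\end{proof}

\section{Modules of finite rank}\label{sec:rank}

\subsection{Rank}

\begin{definition}[Rank of a module]
A companion form $\beta$ \emph{occurs} in a $\kk G$-module $M$ if $e_\beta M\ne0$. The \emph{rank} of a nonzero module $M$ is the supremum of the ranks of the forms that occur in it.
\end{definition}

Whether a form occurs depends only on its isometry class. If a form occurs, then so do its restrictions. Thus, if $M$ has finite rank $r$, some $Q\in\cQ$ of dimension $r$ occurs in $M$.

\begin{lemma}\label{lem:bounded}
Let $I$ be an ideal of $\kk G$ with $I\cap\kk G_n\ne0$. Then $e_\zeta\in I$ for every nondegenerate form $\zeta$ of dimension at least $4n+2$. Hence every nonzero module killed by $I$ has finite rank.
\end{lemma}

\begin{proof}
Choose $x\in I\cap\kk G_n$ in which the identity has coefficient $1$. We may assume that the space $X$ of $\zeta$ is orthogonal to $V_n$. It has a subspace $X_0$ of dimension $2n$ on which $\zeta$ vanishes. For a character $\theta$ of $N_{X_0}(V_n)/Z_{X_0}\cong\Hom(V_n,X_0)$, let $f_\theta$ be the product of $e_\zeta$ with the idempotent of $\theta$. The $f_\theta$ are orthogonal idempotents with sum $e_\zeta$. They are permuted transitively by $N_X(V_n)$, since the commutator pairing is nondegenerate.

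As a $G_n$-set, the set of characters $\theta$ is $\Hom(X_0,V_n)$. An isomorphism $X_0\to V_n$ gives a character $\theta$ with trivial stabilizer. For this character, $f_\theta=f_\theta xf_\theta\in I$. Summing over the conjugates of $f_\theta$ gives $e_\zeta\in I$.
\end{proof}

A \emph{pullback of $Q$} is a form obtained from that of $Q$ by an arbitrary linear map to $Q$.

\begin{lemma}\label{lem:exist}
For each $Q\in\cQ$ there is a simple $\kk G$-module $L_Q$ in which $Q$ occurs, and in which every form that occurs is a pullback of $Q$.
\end{lemma}

\begin{proof}
We first find a $\kk G_n$-module in which the forms occurring on each totally singular $X\subseteq V_n$ are exactly the pullbacks of $Q$. Tensor products of such modules correspond to orthogonal sums, so it suffices to treat the following cases.

For $Q=H$, take the permutation module on $V_n$ (on $V_n^+$ in type L). The characters of $Z_X$ in this module are the compositions of the maps $z\mapsto(z-1)v\in X$ with characters of $X$. Evaluating on the generators of $Z_X$ shows that they are the pullbacks of $H$. This settles types L and O.

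In type U, and in type S with $q$ odd, every $Q$ is a sum of lines. For a line we take the corresponding Weil representation \cite{Ger77}, reduced modulo $\ell$ if $\ell>0$. If $X$ is maximal, its Schr\"odinger model has a basis indexed by $\Hom(X,Q)$, and $Z_X$ acts on each basis vector by the corresponding pullback. The claim for smaller $X$ follows by restriction.

In type S with $q$ even, it remains to treat the plane $\F_{q^2}$ with the norm form. For this we restrict the Weil representation of $SU(V_n\otimes\F_{q^2})$ to $G_n$.

Now let $J$ be the ideal of $\kk G$ generated by the $e_\beta$ for which $\beta$ is not a pullback of $Q$, and let $\zeta\cong Q$. A relation showing that $e_\zeta\in J$ would hold in some $\kk G_n$, which the modules above rule out. So $\kk Ge_\zeta/Je_\zeta$ is a nonzero cyclic module, and we let $L_Q$ be a simple quotient of it.
\end{proof}

\subsection{Components of maximal rank}

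We use the notation of Section~\ref{sec:heis}. The following proposition is a version, for our groups and coefficients, of Howe's description of a component of maximal rank \cite{How82}.

\begin{proposition}\label{prop:top}
Let $M$ be a $\kk G$-module of rank $r=\dim X$ in which $\zeta$ occurs.
\begin{enumerate}
\item There is a homomorphism $\omega_\zeta:G(V')\to W^\times$, independent of $M$, such that each $g\in G(V')$ acts on $eM$ as $\omega_\zeta(g)$. It maps $G(U)$ into $W_\zeta(U)$ for every finite-dimensional nondegenerate $U\subseteq V'$.
\item Let $Y\subseteq V'$ be totally singular and let $b\in\Hom(Y,X)$. Then $Z_{X\oplus Y}$ acts on $p_bM$ by $\chi_{\zeta_b}$, and $N_{Y_b}$ acts trivially on $p_bM$.
\item Suppose also that $b$ is injective and that $U\subseteq V'$ is a standard subspace orthogonal to $Y\oplus Y^*$. Then $p_bM$ is stable under $N_{X\oplus Y}(U)\rtimes G(U)$. If $g\in N_Y(U)$ and $g'\in N_{b(Y)}(U)$ lie over $\phi\in\Hom(U,Y)$ and $b\phi$ respectively, then their actions on $p_bM$ differ by a scalar.
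\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $Y$ with $\dim Y\ge2$. There is an element $1\ne z\in Z_Y$ with $\chi_\eta(z)=1$ for all forms $\eta$ of rank zero on $Y$, since these forms make up a proper subgroup. The forms on $X\oplus Y$ that occur in $p_0M$ are orthogonal sums $\zeta\perp\eta$. Their rank is at most $r$, so $\eta$ has rank zero. Hence $z$ acts trivially on $p_0M$. Write $e=\sum_i a_ip_0a_i'$ with $a_i,a_i'\in W$. Then $z$ acts on $eM$ as the element $\sum_i(za_iz^{-1})p_0a_i'$ of $W$.

The elements of $G(V')$ that act on $eM$ as elements of $W$ form a normal subgroup. It is nontrivial, so it is all of $G(V')$. The simple algebra $W$ acts faithfully on $eM$, so we obtain a homomorphism $\omega_\zeta$ which implements the conjugation action on $W$. By Lemma~\ref{lem:heis}(3), it does not depend on $M$. Finally, $\omega_\zeta(G(U))$ centralizes $W_\zeta(U^\perp\cap V')$, whose centralizer in $W$ is $W_\zeta(U)$.

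(2) Suppose first that $\dim Y\ge3$. Let $S_Y=N_Y\rtimes SL(Y)$, the group of elements that stabilize $Y$, have determinant one on it, and act trivially on $Y^\perp/Y$. We prove the claim with $S_{Y_b}$ in place of $N_{Y_b}$. There is an element of $N_X$ sending each $y\in Y$ to $y-b(y)$. It carries $\zeta_0$, $p_0$ and $S_Y$ to $\zeta_b$, $p_b$ and $S_{Y_b}$, so we may assume that $b=0$.

The group $Z_Y\rtimes SL(Y)$ acts on $eM$ through $W_\zeta(Y\oplus Y^*)$ and commutes with the rank one idempotent $p_0$. It therefore acts on $p_0M$ by a linear character, which is trivial by \eqref{eq:closure}. In particular, $p_0M=e_{\zeta_0}M$. Now $N_Y$ stabilizes $X\oplus Y$ and fixes $\zeta_0$, so it preserves $p_0M$. Since $SL(Y)$ acts trivially on this space, so does $S_Y$, again by \eqref{eq:closure}.

In general, choose a totally singular $\tilde Y\subseteq V'$ containing $Y$, with $\dim\tilde Y\ge3$. Then $p_bM$ is the sum of the spaces $p_{\tilde b}M$, where $\tilde b$ runs over the extensions of $b$ to $\tilde Y$. The form $\zeta_{\tilde b}$ restricts to $\zeta_b$, and $N_{Y_b}\subseteq S_{\tilde Y_{\tilde b}}$. The claim follows.

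(3) The group $N_{X\oplus Y}(U)\rtimes G(U)$ centralizes $Z_{X\oplus Y}$, so it commutes with $p_b$. The element $g(g')^{-1}$ lies over $\phi-b\phi\in\Hom(U,Y_b)$. Hence it belongs to $N_{Y_b}Z_{X\oplus Y}$, which acts by scalars by (2).
\end{proof}

\subsection{Weil modules}

By Lemma~\ref{lem:exist}, the homomorphism $\omega_\zeta$ is defined for every nondegenerate $\zeta$.

\begin{definition}[Weil modules]
Let $Q\in\cQ$. Choose $(X,\zeta)\cong Q$ and $X^*$ so that $V_n\subseteq V'$. The \emph{Weil module} $\omega_{Q,n}$ is the simple $W_\zeta(V_n)$-module, on which $G_n$ acts through $\omega_\zeta$. We set
\[
  P_Q=\bigcup_n\Ann_{\kk G_n}(\omega_{Q,n}).
\]
\end{definition}

By Lemma~\ref{lem:witt}, $\omega_{Q,n}$ does not depend on the choices made. For odd $q$, it is the restriction to $G_n$ of the usual Weil representation of the dual pair attached to $V_n$ and $Q$. By Lemma~\ref{lem:heis}, the restriction of $\omega_{Q,n+1}$ to $G_n$ is a direct sum of copies of $\omega_{Q,n}$. So $P_Q$ is an ideal with $P_Q\cap\kk G_n=\Ann_{\kk G_n}(\omega_{Q,n})$. In particular, $P_0$ is the augmentation ideal. The same lemma shows that $\omega_{\zeta_1\perp\zeta_2}=\omega_{\zeta_1}\otimes\omega_{\zeta_2}$ on $G(U)$ for standard $U$, and so
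\begin{equation}\label{eq:tensor}
  \omega_{Q\perp Q',n}\cong\omega_{Q,n}\otimes\omega_{Q',n}.
\end{equation}
Let $M$ be as in Proposition~\ref{prop:top}, with $\zeta\cong Q$. Since every standard subspace of $V'$ is conjugate to some $V_n$, we have
\begin{equation}\label{eq:test}
  y\in P_Q\iff\omega_\zeta(y)=0\iff yeM=0\qquad\text{for all } y\in\kk G(V').
\end{equation}
The next result deals with elements of $P_Q$ that do not lie in $\kk G(V')$.

\begin{proposition}\label{prop:sandwich}
Let $M$ be a module of rank $r$ in which a space $Q\in\cQ$ of dimension $r$ occurs, and let $e=e_\zeta$ with $\zeta\cong Q$. Then
\[
  eP_Qe\subseteq\Ann M\subseteq P_Q.
\]
\end{proposition}

\begin{proof}
Every element of $\kk G$ is conjugate to an element of $\kk G(V')$, so the second inclusion follows from \eqref{eq:test}.

Let $y\in P_Q$ and $m\in eM$. We must show that $m'=eym$ is zero. Choose $n$ with $y\in\kk G_n$ and $X\oplus X^*\subseteq V_n$, and choose a totally singular $Y\subseteq V_n^\perp$ of dimension $2r$. We may assume that $m\in p_bM$ for some $b\in\Hom(Y,X)$. The kernel of $b$ contains a subspace of dimension $r$. After replacing $Y$ by this subspace, we have $\dim Y=r$ and $m\in p_0M$. Choose a partner $Y^*\subseteq V_n^\perp$.

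By Proposition~\ref{prop:top}(2), $N_Y$ fixes $m$. Since $G_n$ normalizes $N_Y$, the vector $ym$ is also fixed by $N_Y$, and in particular by $B$. Hence $m'\in p_0M$.

Let $c:Y^*\to X$ be an isomorphism, and let $\zeta'\cong Q$ be the pullback of $\zeta$ along $c$. The space $V_n$ is orthogonal to $Y^*\oplus Y$, so \eqref{eq:test}, applied to $\zeta'$, gives $ye_{\zeta'}M=0$. As $e_{\zeta'}$ commutes with $e$ and $y$, we get $e_{\zeta'}m'=0$. By Proposition~\ref{prop:top}(2), applied to $Y^*$, the elements $p_c^*$ and $p_c^*e_{\zeta'}$ act in the same way on $M$. So $p_c^*m'=0$, and \eqref{eq:unbiased} gives
\[
  m'=p_0m'=|B|\,p_0p_c^*p_0m'=0. \qedhere
\]
\end{proof}

\section{Classification of ideals}\label{sec:main}

\subsection{Prime ideals}

\begin{theorem}\label{thm:primes}
The algebra $\kk G$ is prime, and $Q\mapsto P_Q$ is a bijection from $\cQ$ onto the set of its nonzero prime ideals. Each $P_Q$ is primitive, namely $P_Q=\Ann L_Q$.
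\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounded}, any two nonzero ideals have a nonzero idempotent in common. So $\kk G$ is prime.

Let $M$, $Q$ and $e$ be as in Proposition~\ref{prop:sandwich}, and suppose that $\Ann M$ is prime. The ideal $J$ generated by $e$ is not contained in $\Ann M$, but $JP_QJ$ is. Hence $P_Q\subseteq\Ann M$, and so $P_Q=\Ann M$.

If $P$ is a nonzero prime, this argument applies to $M=\kk G/P$ by Lemma~\ref{lem:bounded}, and shows that $P=P_Q$ for some $Q$. Applied to $M=L_Q$, it gives $P_Q=\Ann L_Q$. Thus $P_Q$ is primitive, and it is nonzero because $L_Q$ has finite rank. Finally, $Q$ is the only space of maximal dimension in $\cQ$ whose idempotent lies outside $P_Q$, so $P_Q$ determines $Q$.
\end{proof}

\begin{definition}[Split spaces]
A space $R\in\cQ$ is \emph{$\ell$-split} if it is an orthogonal sum of copies of $H$ and, when $\ell>0$, of spaces having an isometry of order $\ell$ that fixes no nonzero vector. We write $Q'\preceq Q$ if $Q\cong Q'\perp R$ for some $\ell$-split $R$.
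\end{definition}

\begin{theorem}\label{thm:order}
We have $P_Q\subseteq P_{Q'}$ if and only if $Q'\preceq Q$.
\end{theorem}

We prove Theorem~\ref{thm:order} in Section~\ref{sec:order}.

\begin{corollary}
If $\ell$ does not divide $q+1$, then $\kk G$ has exactly $w$ maximal ideals. If $\ell$ divides $q+1$, then it has three when $G=Sp_\infty(q)$ with $q$ and $\ell$ odd, and one otherwise.
\end{corollary}

\begin{proof}
The maximal ideals correspond to the spaces with no nonzero $\ell$-split summand. These are among the $w$ spaces with no summand $H$. Of the nonzero ones, the Hermitian line and the anisotropic quadratic plane are $\ell$-split exactly when $\ell$ divides $q+1$. The two quadratic lines, which exist for odd $q$, are $\ell$-split exactly when $\ell=2$.
\end{proof}

\subsection{The lattice of ideals}

We count $\kk G$ itself as a semiprime ideal.

\begin{theorem}\label{thm:lattice}
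\begin{enumerate}
\item The map $S\mapsto\bigcap_{Q\in S}P_Q$ is an inclusion-reversing bijection from the finite lower sets of $(\cQ,\preceq)$ onto the nonzero semiprime ideals of $\kk G$.
\item If $\ell=0$, then every nonzero ideal is of this form. The lattice of nonzero ideals of $\kk G$ is then anti-isomorphic to $\N^w$ with the product order, where $w$ is given by \eqref{eq:w}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I\ne0$ be semiprime. Then $I$ is the intersection of the primes $P_Q$ that contain it. The corresponding spaces $Q$ form a lower set by Theorem~\ref{thm:order}, and their dimensions are bounded by Lemma~\ref{lem:bounded}. Conversely, let $S$ be a finite lower set. The ideal $\bigcap_{Q\in S}P_Q$ is nonzero because $\kk G$ is prime. A prime that contains it contains some $P_Q$ with $Q\in S$, and hence is itself indexed by an element of $S$. This proves (1).

If $\ell=0$, then every quotient of $\kk G$ is a union of semisimple algebras, so every ideal is semiprime. In this case $(\cQ,\preceq)$ is the disjoint union of the $w$ Witt towers, each ordered as $\N$.
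\end{proof}

In positive characteristic, the remaining ideals are constrained by the following theorem, which we prove in Section~\ref{sec:length}.

\begin{theorem}\label{thm:length}
For every nonzero ideal $I$, the quotient $\kk G/I$ has finite length as a module for the conjugation action of $G$, and hence as a bimodule. In particular, the ideals of $\kk G$ satisfy the ascending chain condition.
\end{theorem}

\subsection{Inductive systems}

An \emph{inductive system} is a sequence $\Phi=(\Phi_n)$ of nonempty sets of isomorphism classes of simple $\kk G_n$-modules, such that $\Phi_n$ is the set of composition factors of the restrictions of the members of $\Phi_{n+1}$. For example, we may take all simple modules, which gives the \emph{full} system. We may also take the composition factors of the modules $\omega_{Q,n}$, which gives a system $\Phi(Q)$.

To a proper ideal $I$ one attaches the system of simple modules of the algebras $\kk G_n/(I\cap\kk G_n)$. Zalesskii proved that this is an inclusion-reversing bijection from the proper semiprimitive ideals onto the inductive systems (see \cite{Zal95,BK99}). It sends $P_Q$ to $\Phi(Q)$ and finite intersections to unions. Theorem~\ref{thm:lattice} therefore gives the following classification.

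\begin{corollary}\label{cor:systems}
The inductive systems other than the full one are the unions $\bigcup_{Q\in S}\Phi(Q)$, where $S$ is a nonempty finite lower set of $(\cQ,\preceq)$. Different sets $S$ give different systems.
\end{corollary}

\begin{corollary}
Fix $n$. For all sufficiently large $m$, and for every finite-dimensional $\kk G_m$-module $M$, the restriction of $M$ to $G_n$ has the same set of composition factors as some direct sum of Weil modules $\omega_{Q,n}$.
\end{corollary}

\begin{proof}
There are finitely many sets of simple $\kk G_n$-modules. So it suffices to treat a nonempty set that arises for infinitely many $m$. By K\"onig's lemma, such a set is $\Phi_n$ for an inductive system $\Phi$. If $\Phi$ is not full, we apply Corollary~\ref{cor:systems}. If it is full, we take $\dim Q\ge4n+2$, so that $\omega_{Q,n}$ is a faithful $\kk G_n$-module by Lemma~\ref{lem:bounded}.
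\end{proof}

\subsection{Other finitary classical groups}

Let $\cV$ be any infinite-dimensional nondegenerate space of the same type as $V$. In type L, we allow any two infinite-dimensional vector spaces with a nondegenerate pairing. Every finite subset of $\cV$ lies in a standard subspace. Let $\Gamma$ be the union of the groups $G(U)$ over all standard subspaces $U\subseteq\cV$. The groups obtained in this way are the classical groups over finite fields in Hall's classification \cite{Hal06}.

\begin{proposition}
There is an isomorphism between the lattices of ideals of $\kk\Gamma$ and $\kk G$ which preserves products.
\end{proposition}

\begin{proof}
An isometry from a standard subspace $U\subseteq\cV$ to a standard subspace $U'\subseteq V$ identifies $\kk G(U)$ with $\kk G(U')$. By Lemma~\ref{lem:witt}, which also holds in $\cV$, this gives a bijection between the conjugacy classes of finite tuples of elements of $\kk\Gamma$ and those of $\kk G$. The bijection respects all algebraic relations within a tuple. Since ideals are unions of conjugacy classes, the result follows.
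\end{proof}

\section{Inclusions between prime ideals}\label{sec:order}

In this section we prove Theorem~\ref{thm:order}. We first decide when $P_R$ lies in the augmentation ideal $P_0$, and then reduce the general case to this one. Note that $P_R\subseteq P_0$ if and only if the trivial module is a composition factor of $\omega_{R,n}$ for every $n$.

\subsection{Split spaces}

\begin{lemma}\label{lem:split}
If $R$ is $\ell$-split, then $P_R\subseteq P_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tensor}, we may treat the summands of $R$ separately. Let $(X,\zeta)\cong R$, and let $U\subseteq V'$ be standard.

Suppose that $R=H$, and let $D\subseteq X$ be a line on which $\zeta$ vanishes. Let $f_D$ be the product of $e$ with the idempotent of the trivial character of $N_D(U)$. In type L, use instead the group $1+\Hom_\F(U^+,X^+)$. In each case the group maps onto a maximal isotropic subgroup of $\Hom(U,X)$, so $f_D$ has rank one in $W_\zeta(U)$. It commutes with the perfect group $G(U)$, and so
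\begin{equation}\label{eq:fixed}
  \omega_\zeta(g)f_D=f_D\qquad\text{for all } g\in G(U).
\end{equation}
Thus the Weil module has a trivial submodule.

Now suppose that $(X,\zeta)$ has an isometry $s$ of order $\ell$ that fixes no nonzero vector. We argue as for the Brauer homomorphism. Extend $s$ to an element of $\hG$ that preserves $X^*$ and is trivial on $V'$. It acts on $W_\zeta(U)$ and commutes with $G(U)$, so it fixes every $\omega_\zeta(g)$ by Lemma~\ref{lem:heis}(3).

The algebra $W_\zeta(U)$ is graded by $\Hom(U,X)$, and its component of degree zero is $\kk e$. Let $\operatorname{tr}:W_\zeta(U)\to\kk$ take the coefficient of $e$. If $a$ and $a'$ are fixed by $s$, then the terms of the sum
\[
  \operatorname{tr}(aa')\,e=\sum_{\phi\in\Hom(U,X)}a_\phi a'_{-\phi}
\]
are constant on the orbits of $s$. Every orbit other than $\{0\}$ has $\ell$ elements, so $\operatorname{tr}(aa')=\operatorname{tr}(a)\operatorname{tr}(a')$. Therefore $\operatorname{tr}\circ\,\omega_\zeta$ is a linear character of $G(U)$. It follows that $\operatorname{tr}\circ\,\omega_\zeta=\varepsilon$ on $\kk G(U)$, and hence $P_R\subseteq P_0$.
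\end{proof}

\subsection{Nonsplit spaces}

The induction in the next proof is modelled on Kudla's filtration of the Jacquet module of a Weil representation \cite{Kud86}.

\begin{lemma}\label{lem:nonsplit}
If $R$ is not $\ell$-split, then there is an element $y\in P_R$ with $\varepsilon(y)\ne0$.
\end{lemma}

\begin{proof}
The space $R$ is not hyperbolic, so the type is U or S. Let $(X,\zeta)\cong R$, and put
\[
  \tau(a)=|X|^{-1}\sum_{v\in X}\psi(a\zeta(v)),\qquad a\in\F^\times.
\]
We claim that $\tau(a)\ne1$ for some $a$. Suppose that the type is S and $\dim R$ is odd. Then $q$ is odd, and $\ell\ne2$, since otherwise the isometry $-1$ would make $R$ $\ell$-split. The sum $\tau(a)$ changes sign when $a$ is multiplied by a nonsquare, which proves the claim in this case.

In the other cases, write $|R|=q^{2d}$, where $d$ is odd in type U. The standard evaluation of Gauss sums gives $\tau(a)=-q^{-d}$. The space $R$ can be realized as $\F_{q^{2d}}$ with the form $v\mapsto\operatorname{Tr}_{\F_{q^d}/\F}(v^{q^d+1})$. The subgroup of order $q^d+1$ in $\F_{q^{2d}}^\times$ acts by isometries, and it acts freely on the nonzero vectors. So $\ell$ does not divide $q^d+1$, and again $\tau(a)\ne1$.

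Fix $a$ with $\tau=\tau(a)\ne1$. We argue by induction on $\dim R$. If $R\cong H\perp R_1$, then $R_1$ is not $\ell$-split, and we choose $y_1\in P_{R_1}$ with $\varepsilon(y_1)\ne0$. If $R$ has no summand $H$, we put $y_1=1$. After conjugating, we may assume that $y_1\in\kk G(U)$ for a standard subspace $U\subseteq V'$.

Choose a singular line $Y\subseteq V'$ and a partner $Y^*\subseteq V'$, both orthogonal to $U$. Let $f$ be the idempotent of the trivial character of $N_Y(U)$, and let $t=t_{v,a}$, where $v$ spans $Y^*$. The element
\[
  x=ftf-\tau f\in\kk G(V')
\]
commutes with $G(U)$, and $\varepsilon(y_1x)=\varepsilon(y_1)(1-\tau)\ne0$. Let $M=L_R$. By \eqref{eq:test}, it remains to show that $y_1x$ kills $eM$.

The idempotent $f$ commutes with each $p_b$, and it acts as the identity on $p_0M$ by Proposition~\ref{prop:top}(2). So
\[
  feM=p_0M\oplus M_1,\qquad\text{where } M_1=\bigoplus_{b\ne0}fp_bM.
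\]
We claim that $y_1M_1=0$. Suppose that $b\ne0$ and $fp_bM\ne0$. Since $Z_Y$ acts on $p_bM$ by the pullback of $\zeta$ along $b$, the form $\zeta$ vanishes on $D=b(Y)$. Thus $(X,\zeta)=(X_0,\xi_0)\perp(X_1,\xi_1)$, with $D\subseteq X_0\cong H$ and $X_1\cong R_1$.

The group $\Hom(U,Y)$ acts on $p_bM$ both through $N_Y(U)/Z_Y$ and through $N_D(U)/Z_D$. By Proposition~\ref{prop:top}(3), the two actions differ by a linear character. This character is $G(U)$-invariant, and hence trivial. So $fp_bM$ lies in the image of the idempotent $f_D\in W_{\xi_0}(U)$. By \eqref{eq:fixed}, $G(U)$ acts on $fp_bM$ through $\omega_{\xi_1}$, and $\omega_{\xi_1}(y_1)=0$. This proves the claim.

By Proposition~\ref{prop:top}(2), $t$ acts on $p_c^*M$ by the scalar $\psi(a\zeta(c(v)))$. Since $|B|=|X|$, equation \eqref{eq:unbiased} shows that $p_0tp_0$ acts on $M$ as $\tau p_0$. Hence $xp_0M\subseteq M_1$. Since $x=xf$, we conclude that
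\[
  y_1xeM\subseteq y_1M_1+y_1xM_1=y_1M_1+xy_1M_1=0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

Suppose that $Q\cong Q'\perp R$ with $R$ $\ell$-split. By Lemma~\ref{lem:split} and \eqref{eq:tensor}, $\omega_{Q',n}$ is a subquotient of $\omega_{Q,n}$ for all $n$. Hence $P_Q\subseteq P_{Q'}$.

Conversely, suppose that $P_Q\subseteq P_{Q'}$. Choose $(X,\zeta)\cong Q$ and $(Y,\zeta')\cong Q'$ with $Y,Y^*\subseteq V'$, and put $e'=e_{\zeta'}$. Since $e'\notin P_{Q'}$, we have $e'\notin P_Q$, so $Q'$ occurs in $L_Q$. Thus $Q'$ is a nondegenerate pullback of $Q$, and $Q\cong Q'\perp R$. By Witt's cancellation theorem, $R$ is determined up to isometry.

Assume that $R$ is not $\ell$-split. By Lemma~\ref{lem:nonsplit}, there is an element $y=\sum_g y_gg\in P_R$ with $\varepsilon(y)\ne0$. We may assume that $y\in\kk G(U)$, where $U\subseteq V'$ is standard and orthogonal to $Y\oplus Y^*$. Define
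\[
  \tilde y=\sum_g y_g\,\omega_{\zeta'}(g^{-1})\,g\in\kk G(V'),
\]
so that $\tilde y=\tilde ye'$. By Proposition~\ref{prop:top}(1), $\tilde y$ acts on $e'L_{Q'}$ as the scalar $\varepsilon(y)$. Hence $\tilde y\notin P_{Q'}$.

Now let $M=L_Q$. By Proposition~\ref{prop:top}(2), $e'eM$ is the sum of the spaces $p_bM$, where $b$ runs over the isometric embeddings $(Y,\zeta')\to(X,\zeta)$. Fix such a $b$, and write $\zeta=\xi_0\perp\xi_1$, where $\xi_0=\zeta|_{b(Y)}$ and $\xi_1\cong R$. By Proposition~\ref{prop:top}(3), the matrix algebras $W_{\zeta'}(U)$ and $W_{\xi_0}(U)$ have the same image in $\End(p_bM)$. Both $\omega_{\zeta'}$ and $\omega_{\xi_0}$ implement the conjugation action of $G(U)$ on this image, so they agree on $p_bM$ by Lemma~\ref{lem:heis}(3).

Each $g\in G(U)$ acts on $p_bM$ as $\omega_{\xi_0}(g)\omega_{\xi_1}(g)$. Hence $\tilde y$ acts on $p_bM$ as $\omega_{\xi_1}(y)=0$. It follows that $\tilde yeM=0$, so $\tilde y\in P_Q$ by \eqref{eq:test}. This contradicts $P_Q\subseteq P_{Q'}$. \qed

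\section{Chain conditions}\label{sec:length}

In this section we prove Theorem~\ref{thm:length}. We first show that a proper quotient of $\kk G$ is spanned by finitely many conjugacy classes, and then study the resulting permutation modules.

\subsection{A spanning set}

For $g\in G$, put $\|g\|=\dim_\F(g-1)V$. Then $\|gh\|\le\|g\|+\|h\|$.

\begin{lemma}\label{lem:product}
There is an integer $m$ such that every element of $G$ is a product of $m$ elements, each of which lies in some subgroup $Z_X$.
\end{lemma}

\begin{proof}
We use the following theorem of Liebeck and Shalev \cite{LS01}. There is an absolute constant $C$ such that, if $S$ is a normal subset of a finite nonabelian simple group $\Gamma$ with $|S|>1$, then $S^j=\Gamma$ for all $j\ge C\log|\Gamma|/\log|S|$.

If $X$ is a maximal totally singular subspace of $V_n$, then $\log|G_n|/\log|Z_X|$ tends to $4$ as $n\to\infty$. Applying the theorem to the simple quotient of $G_n$, we see that every element of $G_n$ is a scalar times a product of boundedly many elements of the required kind.

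Let $n_0\ge3$ be a multiple of $|\hG/G|$. A scalar isometry of $V_{n_0}$ is a product of $n_0$ conjugate elements of $\hG$, so it lies in $G_{n_0}$. It is therefore a product of elements of subgroups $Z_X\subseteq G_{n_0}$. If $n_0$ divides $n$, the block diagonal embedding $G_{n_0}\to G_n$ sends each $Z_X$ into a subgroup of the same kind. So the scalars in $G_n$ are also products of bounded length. Every element of $G$ lies in such a $G_n$.
\end{proof}

\begin{proposition}\label{prop:span}
Let $I$ be a nonzero ideal. There is an integer $c$ such that $\kk G/I$ is spanned by the elements $g\in G$ with $\|g\|\le c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:product}, it suffices to prove the same statement for the image of $\kk Z_X$, with a bound independent of $X$. By Lemma~\ref{lem:bounded}, there is an $r$ such that $I$ contains $e_\beta$ whenever $\rank\beta>r$. So the image of $\kk Z_X$ is a quotient of the algebra $A$ of functions on the set of forms of rank at most $r$ on $X$. Here $z\in Z_X$ corresponds to the function $\beta\mapsto\chi_\beta(z)$.

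Let $A_j\subseteq A$ be the span of the $z$ with $\|z\|\le j$. Then $A_iA_j\subseteq A_{i+j}$. A function that depends only on the restriction of $\beta$ to a subspace $X'$ of dimension $s$ is a linear combination of elements of $Z_{X'}$, so it lies in $A_{2s}$.

The \emph{radical} of a form $\gamma$ on $X$ is the largest subspace $K$ such that $\gamma$ is pulled back from $X/K$. Let $s(\gamma)$ be its codimension, so that $s(\gamma)\le\rank\gamma+1$. For $1\le s\le\dim X$, put
\[
  u_s(\gamma)=|E|^{-s(\dim X-s)}\cdot\#\{X'\subseteq X\mid \dim X'=s,\ \gamma|_{X'}\text{ has zero radical}\}\in\kk.
\]
If $s(\gamma)<s$, then no subspace is counted and $u_s(\gamma)=0$. If $s(\gamma)=s$, then the subspaces counted are the complements of the radical, and $u_s(\gamma)=1$.

Fix a form $\beta_0$ of rank at most $r$, and let $t=\min(2r+1,\dim X)$. For every $\beta$ of rank at most $r$ we have $s(\beta-\beta_0)\le t$. Hence
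\[
  \beta\mapsto\prod_{s=1}^{t}\bigl(1-u_s(\beta-\beta_0)\bigr)
\]
is the indicator function of $\beta_0$. Its $s$-th factor lies in $A_{2s}$. Therefore $A=A_{t(t+1)}$.
\end{proof}

\subsection{Permutation modules}

Let $\mathrm{VIC}$ be the category whose objects are finite-dimensional $\F$-vector spaces and whose morphisms are injections with a chosen complement to the image. Putman and Sam proved that a finitely generated functor from $\mathrm{VIC}$ to modules over a noetherian ring satisfies the ascending chain condition on subfunctors \cite{PS17}. We combine their theorem with Proposition~\ref{prop:top}. For the general linear group acting on tuples of vectors alone, the analogue of the next statement is due to Nagpal \cite{Nag19}.

\begin{proposition}\label{prop:perm}
For every $d$, the permutation module $\kk[V^d]$ has finite length.
\end{proposition}

\begin{proof}
We first check the ascending chain condition. By Lemma~\ref{lem:witt}, every $G$-submodule of $\kk[V^d]$ is stable under $\hG$. The isometry group of $V_n$ contains $GL_n(\F)$, and as a module for this subgroup $V_n\cong(\F^n\oplus(\F^n)^\vee)^a$, where $a=\dim_\F E$. So a submodule of $\kk[V^d]$ determines, and is determined by, a subfunctor of
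\[
  T\mapsto\kk[(T\oplus T^\vee)^{ad}].
\]
This functor on $\mathrm{VIC}$ is generated by its values in dimensions at most $2ad$, and the theorem of Putman and Sam applies.

The computation in the proof of Lemma~\ref{lem:exist} shows that $\kk[V^d]=\kk[V]^{\otimes d}$ has finite rank. We prove by induction on $r$ that every subquotient $M$ of rank $r$ satisfies the descending chain condition. Note that $M$ is finitely generated, and that each of its vectors is fixed by $G(V_n^\perp)$ for some $n$.

Let $\zeta$ be a nondegenerate form on a space $X$ of dimension $r$. We claim that $eM$ has finite length over $W$. The pointwise stabilizer of $X$ in $G$ is $N_X\rtimes G(V')$. By Lemma~\ref{lem:witt}, it has finitely many orbits on $G/G(V_n^\perp)$. It commutes with $e$, and it acts on $eM$ through $W$ by Proposition~\ref{prop:top}(1). Hence $eM$ is finitely generated over $W$.

Each generator $m$ is fixed by $G(V'')$, where $V''$ is the orthogonal complement of a standard subspace $U_0$ in $V'$. Since $W=W_\zeta(U_0)\otimes W_\zeta(V'')$, it is enough to show that $W_\zeta(V'')m$ has finite length. A finite strict chain of submodules remains strict after intersection with $W_\zeta(U)m$, for a large enough standard subspace $U\subseteq V''$. So it is enough to bound the length $\mu$ of $W_\zeta(U)m$ independently of $U$.

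Let $S$ be the simple $W_\zeta(U)$-module, so that $W_\zeta(U)m\cong S^\mu$. The $\mu$ coordinates of $m$ are linearly independent, because $m$ is a generator. They are fixed by $G(U)$, because this group acts through $W_\zeta(U)$. Hence $\mu\le\dim S^{G(U)}$.

The contragredient $S^\vee$ is the Weil module for $-\zeta$, by Lemma~\ref{lem:heis}(3). Consider the linear map that is $1$ on $X$ and on a maximal totally singular subspace of $U$, and is $-1$ on their partners. It multiplies the form on $X\oplus X^*\oplus U$ by $-1$. So it induces an automorphism of $N_X(U)\rtimes G(U)$ that preserves $G(U)$ and inverts $Z_X$. It follows that $S$ and $S^\vee$ have spaces of $G(U)$-invariants of the same dimension. Thus
\[
  \mu^2\le\dim(S\otimes S^\vee)^{G(U)}=\dim W_\zeta(U)^{G(U)}\le\#\bigl(\Hom(U,X)/G(U)\bigr).
\]
By Witt's theorem, the last number is bounded independently of $U$. This proves the claim.

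Now let $M_1\supseteq M_2\supseteq\cdots$ be submodules of $M$. There are finitely many nondegenerate forms $\zeta$ on $X$. By the claim, there is an $i$ such that $e_\zeta M_j=e_\zeta M_i$ for all $j\ge i$ and all such $\zeta$. Let $M'$ be the submodule generated by the spaces $e_\zeta M_i$. It is contained in every $M_j$. The module $M_i/M'$ is zero or has rank less than $r$, so the chain stabilizes by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:length}}

Let $c\ge3$ be as in Proposition~\ref{prop:span}. If $\|g\|\le c$, then $(g-1)V$ embeds isometrically in $V_c$. By Lemma~\ref{lem:witt}, $g$ is then conjugate to an element that acts trivially on $V_c^\perp$, that is, to an element of $G_c$. So $\kk G/I$ is generated under conjugation by the image of the finite set $G_c$. Each element of this set is centralized by $G(V_c^\perp)$, which is the stabilizer of a basis of $V_c$. Hence $\kk G/I$ is a quotient of a finite direct sum of copies of
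\[
  \kk[G/G(V_c^\perp)]\subseteq\kk[V^{2c}],
\]
and it has finite length by Proposition~\ref{prop:perm}. Ideals are stable under conjugation, so the remaining assertions follow. \qed

\begin{thebibliography}{GLT20}

\bibitem[BK99]{BK99}
A.~A. Baranov and A.~S. Kleshchev.
Maximal ideals of modular group algebras of the finitary symmetric and alternating groups.
\emph{Trans. Amer. Math. Soc.}, 351:595--617, 1999.

\bibitem[Cou25]{Cou25}
K.~Coulembier.
A special class of prime ideals for infinite symmetric group algebras.
arXiv:2507.03309.

\bibitem[Cou26]{Cou26}
K.~Coulembier.
Maximal ideals in the finitary symmetric group algebra in characteristic two.
arXiv:2608.18782.

\bibitem[FL76]{FL76}
E.~Formanek and J.~Lawrence.
The group algebra of the infinite symmetric group.
\emph{Israel J. Math.}, 23:325--331, 1976.

\bibitem[G\'er77]{Ger77}
P.~G\'erardin.
Weil representations associated to finite fields.
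\emph{J. Algebra}, 46:54--101, 1977.

\bibitem[GLT20]{GLT20}
R.~M. Guralnick, M.~Larsen, and P.~H. Tiep.
Character levels and character bounds.
\emph{Forum Math. Pi}, 8:e2, 2020.

\bibitem[GH17]{GH17}
S.~Gurevich and R.~Howe.
Small representations of finite classical groups.
In \emph{Representation theory, number theory, and invariant theory}, volume 323 of Progr. Math. Birkh\"auser, 2017. arXiv:1609.01276.

\bibitem[Hal06]{Hal06}
J.~I. Hall.
Periodic simple groups of finitary linear transformations.
\emph{Ann. of Math. (2)}, 163:445--498, 2006.

\bibitem[HZ97]{HZ97}
B.~Hartley and A.~E. Zalesskii.
Confined subgroups of simple locally finite groups and ideals of their group rings.
\emph{J. London Math. Soc. (2)}, 55:210--230, 1997.

\bibitem[How82]{How82}
R.~Howe.
On a notion of rank for unitary representations of the classical groups.
In \emph{Harmonic analysis and group representations}, pages 223--331. Liguori, Naples, 1982.

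\bibitem[Kud86]{Kud86}
S.~S. Kudla.
On the local theta-correspondence.
\emph{Invent. Math.}, 83:229--255, 1986.

\bibitem[LP02a]{LP02a}
F.~Leinen and O.~Puglisi.
Ideals in group algebras of simple locally finite groups of 1-type.
\emph{Pacific J. Math.}, 207:433--445, 2002.

\bibitem[LP02b]{LP02b}
F.~Leinen and O.~Puglisi.
Confined subgroups in periodic simple finitary linear groups.
\emph{Israel J. Math.}, 128:285--324, 2002.

\bibitem[LP07]{LP07}
F.~Leinen and O.~Puglisi.
Positive definite functions of finitary isometry groups over fields of odd characteristic.
\emph{J. Pure Appl. Algebra}, 208:1003--1021, 2007.

\bibitem[LS01]{LS01}
M.~W. Liebeck and A.~Shalev.
Diameters of finite simple groups: sharp bounds and applications.
\emph{Ann. of Math. (2)}, 154:383--406, 2001.

\bibitem[Nag19]{Nag19}
R.~Nagpal.
VI-modules in non-describing characteristic, Parts I and II.
arXiv:1709.07591 and arXiv:1810.04592.

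\bibitem[PS17]{PS17}
A.~Putman and S.~V Sam.
Representation stability and finite linear groups.
\emph{Duke Math. J.}, 166:2521--2598, 2017.

\bibitem[Sku76]{Sku76}
H.-L. Skudlarek.
Die unzerlegbaren Charaktere einiger diskreter Gruppen.
\emph{Math. Ann.}, 223:213--231, 1976.

\bibitem[Zal95]{Zal95}
A.~E. Zalesskii.
Group rings of simple locally finite groups.
In \emph{Finite and locally finite groups (Istanbul, 1994)}, pages 219--246. Kluwer, Dordrecht, 1995.

\end{thebibliography}

\end{document}
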